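# Exact Bayesian inference for generalized linear models via second-order likelihoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-likelihood fits a generalized linear model (GLM) from the mean and variance of the responses alone. Bayesian versions use it as a substitute for the unavailable likelihood, and are calibrated only asymptotically. We show that for bounded responses no substitute is needed. We construct a small randomization of the quasi-sufficient statistic whose distribution is determined exactly by the means and variances. Its likelihood gives posteriors that are calibrated at every sample size, for every prior and every response distribution. For canonical links, the fraction of quasi-likelihood information lost is at most of order $\{h\log(1/h)\}^{1/3}$, where $h$ is the maximal leverage, whatever the numbers of observations and parameters. Conversely, full efficiency is impossible in general unless $h\to0$, and neither randomization nor boundedness can be dropped. We also obtain exact joint inference on the dispersion and determine, up to constants, what it must cost in information about the coefficients. In fixed dimension, the exact posterior and the quasi-posterior merge in total variation.

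## 1. Introduction

A GLM prescribes an entire distribution for each response, although the analyst often has views only about its mean and variability. For this situation, Wedderburn (1974) proposed to assume only that the responses $Y_1,\dots,Y_n$ are independent, with

$$
\mathbb E(Y_j)=\mu_j=g^{-1}(x_j^\top\beta),\qquad \operatorname{var}(Y_j)=\sigma_j^2=\psi V(\mu_j). \tag{1}
$$

Here $x_j\in\mathbb R^p$ are fixed covariates, $g$ is a link, $V$ is a variance function and $\psi$ is a dispersion parameter. These second-order assumptions do not determine a likelihood. Agnoletto, Rigon and Dunson (2023) therefore study the quasi-posterior

$$
p_Q(\beta\mid y,\psi)\propto p(\beta)\exp\Big\{\sum_{j=1}^n\int^{\mu_j}\frac{y_j-t}{\psi V(t)}\,dt\Big\}. \tag{2}
$$

They justify it as a loss-based update in the sense of Bissiri et al. (2016), and prove asymptotic normality and coverage for fixed $p$. They leave open how to quantify uncertainty about $\psi$ and how to compare models formally.

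Subsequent work has addressed both questions asymptotically. Linero (2024) proves a Bernstein–von Mises theorem for a sampler that alternates between incompatible conditionals for $\beta$ and $\psi$. Hadj-Amar and Jewson (2026) derive the large-sample behavior of quasi-Bayes factors. Other substitutes for the likelihood in moment models (Chernozhukov and Hong, 2003; Lazar, 2003) likewise have asymptotic coverage guarantees. A likelihood offers more: under any prior, posterior probabilities are correct at every sample size. Monahan and Boos (1992) proposed coverage under every prior as the criterion for a proper likelihood. The difference matters, since (2) can become certain of a false hypothesis even when (1) holds and the leverage tends to zero (Example 2).

One route to a proper likelihood is to condition on a statistic whose distribution is free of the unspecified features. This is how rank likelihoods work (Hoff, 2007), and ranks can be fully efficient (Hallin, Werker and Zhou, 2026). Their distribution-freeness rests on a group invariance that (1) lacks. Restricted likelihoods (Lewis et al., 2021) and noisy approximate Bayesian computation (Fearnhead and Prangle, 2012) also condition on summaries, but compute their distribution under a full model. Bounded responses can be rounded at random to Bernoulli variables (see Gossner and Schlag, 2013). This is exact, but discards a nonvanishing fraction of the information. Romano and Wolf (2000) obtain efficient, conservative intervals for a bounded mean, but no likelihood.

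In this paper we show that (1), with bounded responses, admits a likelihood that is both exact and asymptotically as informative as the quasi-likelihood. To our knowledge, none was known even for a single mean. The main step is Theorem 1: a weighted sum of the responses can be perturbed slightly so that all dependence on higher moments disappears. The size of the perturbation is controlled by the leverage alone. For canonical links, Theorems 2 and 3 then show that exactness and efficiency are compatible precisely when the maximal leverage vanishes. This is the condition under which Huber (1973) established asymptotic normality of all least squares contrasts, and for balanced designs it reads $p/n\to0$. Theorem 4 shows that in fixed dimension (2) approximates a true conditional distribution, for general links and unknown dispersion.

## 2. Exact likelihoods under second-order assumptions

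### 2.1 Background and notation

The responses take values in a known bounded interval, which we take to be $[0,1]$. Write $\theta=(\beta,\psi)$, $\mu(\cdot)=g^{-1}(\cdot)$, $\eta_j=x_j^\top\beta$ and $m_j=\mu_j^2+\sigma_j^2$. Let $\mathcal F_\theta$ be the set of product distributions on $[0,1]^n$ satisfying (1). The shape of the distribution may differ from one observation to another.

The design matrix $X$ has full column rank. Put $u_j=(X^\top X)^{-1/2}x_j$, so that $\sum_j u_ju_j^\top=I$, and let $h=\max_j\|u_j\|^2$ be the maximal leverage. Define $a(\eta)=\mu'(\eta)/V\{\mu(\eta)\}$. The link is *canonical* if $a$ is constant, in which case (2) depends on the data only through $\sum_j u_jY_j$. The quasi-likelihood information in the direction $v\in\mathbb R^p$ is

$$
I_Q(v)=\sum_j\dot\mu_j^2/\sigma_j^2,\qquad \dot\mu_j=\mu'(\eta_j)\,x_j^\top v .
$$

**Assumption 1.** The parameter space is $\Theta=B\times\Psi$, where $B\subset\mathbb R^p$ and $\Psi\subset(0,\infty)$ are compact and convex with nonempty interiors. For $\beta\in B$, all $\eta_j$ lie in a compact interval $H$. The functions $\mu$ and $V\circ\mu$ are infinitely differentiable near $H$. On $H\times\Psi$ we have $\mu'>0$ and $0<\psi V(\mu)<\mu(1-\mu)$.

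Assumption 1 is in force whenever the GLM is involved. The last inequality says that the variance is below the largest value possible on $[0,1]$. Unless stated otherwise, positive constants $c,C$ depend only on $g,V,H,\Psi$, and not on $n$, $p$ or $X$.

**Definition 1.** A statistic $T$, possibly involving auxiliary randomization, is *exact* if for each $\theta$ its distribution is the same under all members of $\mathcal F_\theta$. We call its likelihood a *second-order likelihood*, and the resulting posterior $p(\theta\mid T)$ an *exact posterior*.

Suppose $\theta$ is drawn from the prior and the data from an arbitrary $F_\theta\in\mathcal F_\theta$. For exact $T$, the joint distribution of $(\theta,T)$ does not depend on the choice of $F_\theta$. Hence, for every measurable set $D$,

$$
\mathbb P(\theta\in D\mid T)=p(D\mid T)\quad\text{almost surely}. \tag{3}
$$

Exact statistics are easy to find. If $R_j\mid Y_j\sim\mathrm{Binomial}(2,Y_j)$, then $R_j$ takes the values $0,1,2$ with probabilities

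$$
1-2\mu_j+m_j,\qquad 2(\mu_j-m_j),\qquad m_j. \tag{4}
$$

However, in a quasi-binomial model with small $\psi$, these variables retain only a fraction of about $2\psi$ of the information. The difficulty is to be exact while losing almost nothing.

### 2.2 A randomized linear statistic

Write $\hat f(t)=\int e^{\mathrm i t^\top s}f(s)\,ds$. Fix a real even Schwartz function $k$ on $\mathbb R$ with $\hat k=1$ on $[-1,1]$. Define a constant $C_0$ and an even, rapidly decreasing probability density $\omega$ by

$$
C_0\,\omega(s)=\sup_{|r|\le1}\{|k'(s-r)|+|k'''(s-r)|\}.
$$

For $0<\kappa\le\kappa_0=\min\{1,1/(2C_0)\}$, put $k_\kappa(s)=\kappa k(\kappa s)$, $\omega_\kappa(s)=\kappa\omega(\kappa s)$ and $q=C_0\kappa^3$.

The randomization has two parts. First, each $Y_j$ is independently replaced by $\tilde Y_j\sim Q_{Y_j}$, where $Q_y(ds)=(1-qy^2)\delta_y(ds)+\rho_y(s)\,ds$ and

$$
\begin{aligned}
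\rho_y(s)={}&qy^2\omega_\kappa(s)+\Big\{k_\kappa(s)-yk_\kappa'(s)+\tfrac12y^2k_\kappa''(s)-k_\kappa(s-y)\Big\}\\
&+qy^2\{k_\kappa(s-y)-k_\kappa(s)\}.
\end{aligned}\tag{5}
$$

This *jitter* changes an observation with probability at most $q$. Second, given weights $w_1,\dots,w_n\in\mathbb R^p$, we add independent noise $\xi$ and report

$$
Z=\sum_jw_j\tilde Y_j+\xi. \tag{6}
$$

We call $\xi$ *admissible* if it has a density $\phi$ with $\hat\phi(t)=0$ whenever $\max_j|w_j^\top t|>\kappa$.

**Theorem 1.** *Let $Y_1,\dots,Y_n$ be independent with values in $[-1,1]$, with $\mathbb E(Y_j)=\mu_j$ and $\mathbb E(Y_j^2)=m_j$.*

*(i) For $|y|\le1$, $Q_y$ is a probability distribution. For admissible $\xi$ and all $t\in\mathbb R^p$,*

$$
\mathbb E\,e^{\mathrm it^\top Z}=\hat\phi(t)\prod_{j=1}^n\big\{1+\mathrm i\mu_j\,w_j^\top t-m_j\,\zeta(w_j^\top t)\big\}, \tag{7}
$$

*where $\zeta(s)=s^2/2+q\{1-\hat\omega(s/\kappa)\}$. In particular, the distribution of $Z$ depends only on the means and variances.*

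*(ii) Suppose $\sum_jw_jw_j^\top\preceq I$ and $\max_j\|w_j\|^2\le h\le1/2$. Let $\varepsilon(h)=\{h\log(1/h)\}^{1/3}$ and $\kappa=\min\{\kappa_0,\varepsilon(h)\}$. There is an admissible $\xi$ such that*

$$
\mathbb E(Z\mid Y)=\sum_jw_jY_j,\qquad \operatorname{cov}(Z\mid Y)\preceq C\,\varepsilon(h)\,I,
$$

*where $C$ is a universal constant.*

The jitter makes the conditional characteristic function of each observation quadratic in $y$ at low frequencies, and the noise removes all other frequencies. The two parts have separate precedents. Band-limited smoothing goes back at least to Esseen (1945). Pomatto, Strack and Tamuz (2020) and Lou, Bresler and Pananjady (2024) pass through signed measures to construct noise distributions and Markov kernels for other purposes. Our noise is the squared Fourier transform of the square root of a density with small Fisher information on a polytope. Such densities also appear in discrepancy theory (Smirnov and Vershynin, 2026; Akbas and Sra, 2026).

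**Example 1 (One-way layout).** For a group of $N$ responses with common moments $\mu$ and $m$, report $\sum_j\tilde Y_j+\xi_0/\kappa$. Here $\xi_0$ has a fixed even Schwartz density $\phi_0$ with $\hat\phi_0$ supported in $[-1,1]$. The group contributes the likelihood

$$
\frac1{2\pi}\int_{-\kappa}^{\kappa}e^{-\mathrm itz}\,\hat\phi_0(t/\kappa)\,\{1+\mathrm i\mu t-m\zeta(t)\}^N\,dt .
$$

With $\kappa\asymp N^{-1/3}$, the randomization adds $O(N^{2/3})$ to a variance of order $N$. The product of these integrals is exact however many groups there are.

### 2.3 Exact posterior

For the GLM, fix $\lambda\in[0,1)$ and proceed as follows.

1. Place each index in a set $A$ independently with probability $\lambda$. For $j\in A$, draw $R_j\sim\mathrm{Binomial}(2,Y_j)$.
2. Let $\tilde\beta$ minimize $\|(2\lambda)^{-1}\sum_{j\in A}u_jR_j-G(\beta)\|$ over $B$, where $G(\beta)=\sum_ju_j\mu(x_j^\top\beta)$. If $\lambda=0$, take any fixed $\tilde\beta\in B$.
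3. With $a_*=\max_Ha$, form $Z$ as in (6) using $w_j=\mathbb 1(j\notin A)\,a(x_j^\top\tilde\beta)\,u_j/a_*$.

The statistic $T=(A,R,Z)$ is exact. Indeed, the distribution of $(A,R)$ is given by (4). Conditionally on $(A,R)$, the weights are fixed and the responses outside $A$ keep their original joint distribution, so (7) applies.

Thus (3) holds jointly for $(\beta,\psi)$ under any prior, including hierarchical priors on random effects and priors on subsets of covariates. Formulas (4) and (7) hold for arbitrary moments $(\mu_j,m_j)$. The same $T$ therefore yields ordinary Bayes factors between competing links or variance functions. For computation, one may impute the responses from any convenient member of $\mathcal F_\theta$, such as a product of beta distributions. The posterior does not depend on that choice.

## 3. Information properties

### 3.1 Efficiency in arbitrary dimension

For an exact statistic $T$ and interior $\theta$, let $I_T(v,s)$ be its Fisher information along the line $r\mapsto(\beta+rv,\psi+rs)$ at $r=0$. Appendix A.2 shows that this is a finite quadratic form in $(v,s)$.

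**Theorem 2.** *Let $h\le1/2$, and let $T$ be the statistic of Section 2.3, with $\kappa$ and $\xi$ as in Theorem 1(ii). At every interior $\theta$ and for all $(v,s)$,*

$$
I_T(v,s)\ge\{1-\lambda-C\varepsilon(h)-C\delta\}\,I_Q(v),\qquad I_T(v,s)\ge c\,\lambda n\,s^2,
$$

*where $\delta=0$ for canonical links and $\delta=ph/\lambda$ otherwise.*

The first bound holds for every $s$, so it applies with $\psi$ as a nuisance parameter. For canonical links, it places no condition on $n$ or $p$. For other links the weights must be learned, and the choice $\lambda=(ph)^{1/2}$ gives full efficiency when $ph\to0$.

Fisher information is a local measure. The next result compares entire posteriors, for arbitrary priors, when the parametric GLM happens to be true.

**Proposition 1.** *In Theorem 2, let the link be canonical, $\psi$ known and $\lambda=0$. Suppose that $\beta$ is drawn from any prior on $B$, and the responses from a natural exponential family on $[0,1]$ with variance function $\psi V$. Then*

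$$
\mathbb E\,\mathrm{KL}\{p_Q(\cdot\mid Y,\psi)\,\|\,p(\cdot\mid T)\}\le C\,p\,\varepsilon(h)^{1/2}.
$$

Here $p_Q$ is the correct full-data posterior, so exactness costs a vanishing amount of information per parameter.

### 3.2 Limits of exact inference

The information $I_Q$ is the appropriate upper benchmark when the model allows responses with the skewness of an exponential family.

**Assumption 2.** At the interior point $\theta$, some member of $\mathcal F_\theta$ has third central moments $\psi^2V(\mu_j)V'(\mu_j)$, and its moment matrices $(\mathbb E\,Y_j^{r+r'})_{0\le r,r'\le3}$ have eigenvalues at least $c_0>0$.

For example, this holds in quasi-binomial models with $\psi=1/N$, for an integer $N\ge3$, by taking binomial proportions.

**Theorem 3.** *Let $T$ be any exact statistic. In (i) and (ii), suppose Assumption 2 holds, and allow the constants to depend on $c_0$.*

*(i) $I_T(v,0)\le I_Q(v)$ for all $v$, and $I_T(v,0)\le(1-ch^3)I_Q(v)$ for some $v\ne0$.*

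*(ii) If the model has an intercept, so that $Xv=(1,\dots,1)^\top$ for some $v$, then for this $v$*

$$
I_T(0,1)\le Cn\,\{1-I_T(v,0)/I_Q(v)\}.
$$

*(iii) If $T$ uses no auxiliary randomization, its distribution does not depend on $\theta$.*

*(iv) If $[0,1]$ is replaced by $\mathbb R$ in the definition of $\mathcal F_\theta$, the distribution of $T$ does not depend on $\theta$.*

Combining Theorem 2 with part (i) gives the following characterization.

**Corollary 1.** *Consider any sequence of designs with a canonical link, with $g,V,H,\Psi$ fixed. Suppose that Assumption 2 holds at some point for each design, with $c_0$ fixed. There are exact statistics satisfying $I_T(v,0)\ge\{1-o(1)\}I_Q(v)$, uniformly in $\theta$ and $v$, if and only if $h\to0$.*

Part (ii) identifies a real obstacle to inference on the dispersion. An exact likelihood that loses a fraction $\lambda$ of the information about $\beta$ has information at most $C\lambda n$ about $\psi$. It therefore cannot be fully efficient for $\beta$ while having information of order $n$ about $\psi$. Theorem 2 attains this trade-off up to constants whenever $\lambda\ge\varepsilon(h)+\delta$.

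## 4. Connection with quasi-posteriors

In fixed dimension a simpler noise suffices. Take $\kappa=\min(\kappa_0,n^{-1/3})$ and $\xi=h^{1/2}\xi_0/\kappa$. Here $\xi_0$ has a fixed even Schwartz density whose Fourier transform is supported in the unit ball, so $\xi$ is admissible.

**Theorem 4.** *Let $p$ and $\Theta$ be fixed, and let the smallest eigenvalue of $X^\top X/n$ be bounded away from zero. Let the prior have a continuous positive density on $\Theta$, and use its marginal for $\beta$ in (2). Construct $T$ with the noise above, with $\lambda\to0$ and $n\lambda\to\infty$. For interior $\theta_0$, any sequence of distributions in $\mathcal F_{\theta_0}$ and any consistent estimator $\hat\psi$,*

$$
\big\|p(\beta\in\cdot\mid T)-p_Q(\cdot\mid Y,\hat\psi)\big\|_{\mathrm{TV}}\longrightarrow0\quad\text{in probability}.
$$

*The exact posterior of $\psi$ contracts around $\psi_0$ at rate $(n\lambda)^{-1/2}$.*

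No exponential family with variance function $\psi V$ needs to exist for this result. When $p$ grows, the two posteriors can behave very differently.

**Example 2 (A quasi-posterior that selects the wrong model).** Consider $p$ groups of size $N$, with identity link and $V=1$, so that $h=1/N$. The errors equal $1/4$ with probability $1/3$ and $-1/8$ otherwise, and $\psi=1/32$ is known. Let $U$ denote a standardized error, so $\mathbb E U^3>0$. With prior probability $1/2$ all group means equal $1/2$. Otherwise they are independent copies of $1/2+s(\psi/N)^{1/2}U$, where $0<s\le1$.

The quasi-Bayes factor against the null hypothesis is $\prod_{l=1}^pL_s(W_l)$, where $W_l=(N/\psi)^{1/2}(\bar Y_l-1/2)$ and $L_s(w)=\mathbb E\exp(sUw-s^2U^2/2)$. Uniformly for bounded $w$,

$$
\log L_s(w)=\tfrac12s^2(w^2-1)+\tfrac16s^3\,\mathbb E(U^3)(w^3-3w)+O(s^4).
$$

Under the null hypothesis, $\mathbb E\log L_s(W_l)=s^3(\mathbb EU^3)^2/(6\sqrt N)+O(s^4)$. For each $N$, fix $s$ small enough that this is positive. By the law of large numbers, the quasi-posterior probability of the true null hypothesis tends to zero as $p\to\infty$. A diagonal argument gives the same conclusion along a sequence with $h\to0$. In contrast, (3) implies that under the null hypothesis an exact posterior gives it mass below $\alpha$ with probability at most $2\alpha$.

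## 5. Extensions

The construction extends to unbounded responses and Gaussian noise with explicit errors, and to clustered responses exactly.

**Proposition 2.** *Let the weights satisfy the conditions of Theorem 1(ii).*

*(i) For real responses with finite variances, apply (6) to $Y_j/M$, leave values with $|Y_j|>M$ unjittered, and multiply the result by $M$. The added covariance is at most $CM^2\varepsilon(h)I$. Under two product distributions $F,F'$ with the same means and variances, the total variation distance between the distributions of $Z$ is at most*

$$
CM^{-2}\sum_j(\mathbb E_F+\mathbb E_{F'})\{Y_j^2\,\mathbb 1(|Y_j|>M)\}.
$$

*(ii) For all $\kappa\le\kappa_0$ and $\tau>0$, $\mathcal N_p(0,\tau I)$ is within total variation distance $(2n)^{1/2}\exp\{-\tau\kappa^2/(16h)\}$ of an admissible noise.*

*(iii) Let the $Y_j$ be independent vectors in the unit ball of $\mathbb R^d$. Let the weights be $p\times d$ matrices whose $nd$ columns satisfy the conditions of Theorem 1(ii). There is a statistic $Z$ as in that part, with $C$ depending on $d$, whose distribution depends only on the mean vectors and covariance matrices.*

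For uniformly subexponential responses, taking $M$ to be a large multiple of $\log n$ makes the error in (i) smaller than any prescribed power of $1/n$. When $h\log n\to0$, part (ii) gives the same accuracy with Gaussian noise, at an added covariance of order $(h\log n)^{1/3}$. Part (iii) covers longitudinal models with specified covariances, for which even a quasi-likelihood need not exist (McCullagh and Nelder, 1989, Section 9.3).

## 6. Discussion

For bounded responses, a mean function and a variance function are enough to apply Bayes' theorem itself. For canonical links, the cost vanishes under the usual leverage condition. The posterior depends on an auxiliary random draw, which Theorem 3 shows to be unavoidable.

Several questions remain. The smallest attainable loss lies between orders $h^3$ and $\{h\log(1/h)\}^{1/3}$, and we have not determined its rate. For noncanonical links, we do not know the weakest condition that can replace $ph\to0$. We have not optimized the constants or studied numerical performance. Finally, we have no efficient sampler for the noise of Theorem 1(ii) under a general design, although Example 1, Section 4 and Proposition 2(ii) provide simple alternatives.

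## Appendix A. Proofs

### A.1 Proof of Theorem 1

**Lemma 1.** *For $|y|\le1$, we have $0\le\rho_y\le2qy^2\omega_\kappa$ and*

$$
\hat Q_y(t)=1+\mathrm ity-y^2\zeta(t),\qquad |t|\le\kappa. \tag{8}
$$

*Moreover, $Q_y$ is a probability distribution with mean $y$ and variance $C_1\kappa y^2$, where $C_1=C_0\int s^2\omega(s)\,ds$.*

*Proof.* By Taylor's theorem and $\kappa\le1$, the first expression in braces in (5) has absolute value at most

$$
\tfrac16|y|^3\kappa^4\sup_{|r|\le1}|k'''(\kappa s-\kappa r)|\le\tfrac16qy^2\omega_\kappa(s).
$$

Similarly, $|k_\kappa(s-y)-k_\kappa(s)|\le C_0\kappa\,\omega_\kappa(s)\le\omega_\kappa(s)/2$. This proves the bounds on $\rho_y$. Since $\hat k_\kappa=1$ on $[-\kappa,\kappa]$, on this interval

$$
\hat\rho_y(t)=qy^2\hat\omega(t/\kappa)+\big(1+\mathrm ity-\tfrac12t^2y^2-e^{\mathrm ity}\big)+qy^2(e^{\mathrm ity}-1).
$$

Adding $(1-qy^2)e^{\mathrm ity}$ gives (8). Evaluating (8) and its first two derivatives at zero gives the mass, mean and variance. ∎

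**Lemma 2.** *Suppose $\sum_jw_jw_j^\top\preceq I$ and $\max_j\|w_j\|^2\le h$. Let $\tau>0$ and $\alpha=\exp\{-\tau\kappa^2/(8h)\}$. There is a symmetric admissible $\xi$ with*

$$
\operatorname{cov}(\xi)\preceq\{\tau+C\kappa^{-2}\alpha/(1-\alpha)\}I,
$$

*whose total variation distance from $\mathcal N_p(0,\tau I)$ is at most $(2n\alpha)^{1/2}$.*

*Proof.* We use the theorem of Prékopa (1973) that marginals, and hence convolutions, of log-concave functions are log-concave. Let $\gamma$ be the convolution of $\mathbb 1_{[-3/8,3/8]}$ with a smooth, even, log-concave density supported on $[-1/8,1/8]$. Then $\gamma$ is smooth, even and log-concave, with values in $[0,1]$. It equals one on $[-1/4,1/4]$ and vanishes outside $[-1/2,1/2]$. Define

$$
f(t)\propto e^{-\tau\|t\|^2}\,\Gamma(t),\qquad \Gamma(t)=\prod_j\gamma(w_j^\top t/\kappa),\qquad \int f^2=1,
$$

and let $\xi$ have the even density $\phi=(2\pi)^{-p}|\hat f|^2$. Then $\hat\phi(t)=\int f(s)f(s+t)\,ds$. This vanishes if some $|w_j^\top t|>\kappa$, so $\xi$ is admissible.

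Fix $v\in\mathbb R^p$ and write $\mathcal D f=(\partial_vf)^2-f\partial_v^2f$. Plancherel's identity and integration by parts give

$$
\mathbb E(v^\top\xi)^2=\int(\partial_vf)^2=\tfrac12\int\mathcal Df.
$$

Let $f_j$ be the product defining $f$ with the $j$th factor of $\Gamma$ omitted. The product rule $\mathcal D(FF_*)=F_*^2\,\mathcal DF+F^2\,\mathcal DF_*$ yields

$$
\mathbb E(v^\top\xi)^2=\tau\|v\|^2+\frac1{2\kappa^2}\sum_j(w_j^\top v)^2\int f_j^2(t)\,(\gamma'^2-\gamma\gamma'')(w_j^\top t/\kappa)\,dt. \tag{9}
$$

Take $w_j\neq0$. Under the density proportional to $f_j^2$, the variable $s=w_j^\top t/\|w_j\|$ has density proportional to $e^{-2\tau s^2}\ell(s)$. By Prékopa's theorem, $\ell$ is even and log-concave, hence nonincreasing in $|s|$. The tails of $s$ are therefore bounded by those of $\mathcal N(0,1/(4\tau))$, which gives

$$
\int f_j^2\,\mathbb 1(|w_j^\top t|>\kappa/4)\le\alpha\int f_j^2,\qquad 1=\int f^2\ge(1-\alpha)\int f_j^2 .
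$$

The function $\gamma'^2-\gamma\gamma''$ is bounded and vanishes on $[-1/4,1/4]$. Each integral in (9) is thus at most $C\alpha/(1-\alpha)$, proving the covariance bound.

Finally, let $f_0\propto e^{-\tau\|t\|^2}$ have unit $L^2$ norm. Then $(2\pi)^{-p}|\hat f_0|^2$ is the $\mathcal N_p(0,\tau I)$ density. Since $0\le\Gamma\le1$, a union bound gives $\int ff_0\ge\int\Gamma f_0^2\ge1-n\alpha$. By Cauchy–Schwarz and Plancherel, the total variation distance is at most $\|f-f_0\|_2\le(2n\alpha)^{1/2}$. ∎

To prove part (i), note that $\mathbb E(e^{\mathrm it^\top Z}\mid Y)=\hat\phi(t)\prod_j\hat Q_{Y_j}(w_j^\top t)$. Wherever $\hat\phi(t)\ne0$, formula (8) applies to every factor. Taking expectations gives (7).

For part (ii), apply Lemma 2 with $\tau=8h\kappa^{-2}\log(1/h)$, so that $\alpha=h$. Together with Lemma 1, this gives the conditional mean and

$$
\operatorname{cov}(Z\mid Y)\preceq C\{\kappa+\kappa^{-2}h\log(1/h)\}I\preceq C\varepsilon(h)I. \qquad ∎
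$$

### A.2 Scores of exact statistics

Take $P=\bigotimes_jP_j\in\mathcal F_\theta$ such that each $P_j$ has at least three support points. Beta distributions provide one such choice. Let $e_{jr}$ be the orthonormal polynomial of degree $r$ for $P_j$, with positive leading coefficient, evaluated at $Y_j$. Let $\nu_j$ be the third central moment.

For $\theta'$ near $\theta$, the two moment conditions determine unique coefficients such that

$$
\bigotimes_j\{1+\alpha_{j1}(\theta')e_{j1}+\alpha_{j2}(\theta')e_{j2}\}P_j\in\mathcal F_{\theta'}. \tag{10}
$$

The coefficients solve a nonsingular triangular system, so they are smooth and vanish at $\theta$. The factors are positive near $\theta$ because the responses are bounded. Differentiating the moment conditions shows that the score in the direction $(v,s)$ is

$$
S_P=\sum_j\left[\frac{\dot\mu_j}{\sigma_j}e_{j1}+\frac{sV(\mu_j)+\{\psi V'(\mu_j)-\nu_j/\sigma_j^2\}\dot\mu_j}{\mathbb E_P(e_{j2}Y_j^2)}\,e_{j2}\right]. \tag{11}
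$$

This is the familiar quadratic estimating function (Crowder, 1987).

If $T$ is exact, its distribution at $\theta'$ can be computed under (10). Its likelihood ratio is then the conditional expectation, given $T$, of the product in (10). Its score is therefore $\mathbb E_P(S_P\mid T)$. Consequently, for every such $P$ and every square-integrable function $F$ of $T$,

$$
2\,\mathbb E_P(FS_P)-\mathbb E_PF^2\ \le\ I_T(v,s)=\mathbb E_P\big[\{\mathbb E_P(S_P\mid T)\}^2\big]\ \le\ \mathbb E_PS_P^2. \tag{12}
$$

Construction (10) also shows that $\mathbb P_\theta(T\in D)$ is continuous on $\Theta$ for every measurable $D$.

### A.3 Proof of Theorem 2

Put $r_j=a(x_j^\top\tilde\beta)/a(\eta_j)$ and

$$
F=\psi^{-1}a_*\,v^\top(X^\top X)^{1/2}\Big(Z-\sum_jw_j\mu_j\Big)=\sum_{j\notin A}r_j\frac{\dot\mu_j}{\sigma_j^2}(Y_j-\mu_j)+\Delta.
$$

By Theorem 1, $\mathbb E(\Delta\mid Y,A,R)=0$ and $\mathbb E\Delta^2\le C\varepsilon(h)\|Xv\|^2\le C\varepsilon(h)I_Q(v)$. Given $(A,R)$, the responses outside $A$ are independent of each other and of those in $A$, with their original distributions. Therefore (12) gives

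$$
\begin{aligned}
I_T(v,s)&\ge\sum_j\frac{\dot\mu_j^2}{\sigma_j^2}\,\mathbb E\{\mathbb 1(j\notin A)(2r_j-r_j^2)\}-\mathbb E\Delta^2\\
&\ge\Big\{1-\lambda-\max_j\mathbb E(r_j-1)^2-C\varepsilon(h)\Big\}I_Q(v).
\end{aligned}
$$

For canonical links $r_j=1$, and the first bound follows.

For a general link, put $b=(X^\top X)^{1/2}(\beta'-\beta)$. Since $\mu'\ge c$, we have $b^\top\{G(\beta')-G(\beta)\}\ge c\|b\|^2$, whence

$$
\|X(\beta'-\beta)\|\le C\|G(\beta')-G(\beta)\|. \tag{13}
$$

The vector $(2\lambda)^{-1}\sum_{j\in A}u_jR_j$ has mean $G(\beta)$ and total variance at most $p/\lambda$. By (13) and the definition of $\tilde\beta$,

$$
\mathbb E\|X(\tilde\beta-\beta)\|^2\le Cp/\lambda. \tag{14}
$$

As $(r_j-1)^2\le C\{x_j^\top(\tilde\beta-\beta)\}^2\le Ch\|X(\tilde\beta-\beta)\|^2$, this proves the first bound.

For the second bound, let $\dot m_j=\{2\mu_j+\psi V'(\mu_j)\}\dot\mu_j+sV(\mu_j)$. By (4), the information in $(A,R)$ alone is at least $c\lambda\sum_j(\dot\mu_j^2+\dot m_j^2)\ge c\lambda ns^2$. ∎

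### A.4 Proof of Proposition 1

Let $b=\psi^{-1}a_*(X^\top X)^{1/2}\beta$ and $S=\sum_ju_jY_j$. The likelihood is proportional to $e^{b^\top S}$ times a function of $\beta$, and $p_Q$ is the conditional distribution of $\beta$ given $(Y,Z)$. The quantity to be bounded is thus the conditional mutual information of $\beta$ and $Y$ given $Z$.

Given $Z$, the log density ratio between the joint distribution of $(\beta,Y)$ and the product of its marginals has the form $b^\top S+f_1(\beta)+f_2(Y)$, with $f_1,f_2$ bounded. Adding the reverse divergence, which is nonnegative, cancels $f_1$ and $f_2$. The conditional mutual information is hence at most

$$
\mathbb E\big[\{b-\mathbb E(b\mid Z)\}^\top(S-Z)\big]\le\big\{\mathbb E\|b-\mathbb E(b\mid Z)\|^2\big\}^{1/2}\{Cp\,\varepsilon(h)\}^{1/2}.
$$

The conditional mean has no greater risk than the estimator obtained by minimizing $\|Z-G(\cdot)\|$. By (13), $\mathbb E\|b-\mathbb E(b\mid Z)\|^2\le C\,\mathbb E\|Z-G(\beta)\|^2\le Cp$. ∎

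### A.5 Proof of Theorem 3

For (i) and (ii), let $P$ be the distribution in Assumption 2. The coefficient vectors of $e_{j1},e_{j2},e_{j3}$ have norm at most $c_0^{-1/2}$. These polynomials are therefore uniformly bounded. Also $d_j=\mathbb E(e_{j3}Y_j^3)$, the reciprocal of a leading coefficient, is at least $c_0^{1/2}$. For small $|r|$, replacing $P_j$ by $(1+re_{j3})P_j$ keeps the product in $\mathcal F_\theta$ and changes $\nu_j$ to $\nu_j+rd_j$.

*(i)* For $s=0$, the quadratic terms in (11) vanish. Thus $S=S_P=\sum_jz_je_{j1}$ with $z_j=\dot\mu_j/\sigma_j$, and

$$
I_Q(v)-I_T(v,0)=\mathbb E(S-\hat S)^2\ge0,\qquad \hat S=\mathbb E(S\mid T).
$$

Let observation $l$ have leverage $h$. Take $v\propto(X^\top X)^{-1}x_l$ with $I_Q(v)=1$, so that $ch\le z_l^2\le1$. Exactness under the perturbation $(1+re_{l3})P_l$ gives $\mathbb E(e_{l3}\mid T)=0$. Hence, for $0<t\le1$,

$$
|\mathbb E(e_{l3}e^{\mathrm itS})|=|\mathbb E\{e_{l3}(e^{\mathrm itS}-e^{\mathrm it\hat S})\}|\le t\,\{\mathbb E(S-\hat S)^2\}^{1/2}.
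$$

Since $e_{l3}$ is orthogonal to quadratics, independence and Taylor's theorem give

$$
|\mathbb E(e_{l3}e^{\mathrm itS})|=|\mathbb E(e_{l3}e^{\mathrm itz_le_{l1}})|\;|\mathbb E\,e^{\mathrm it(S-z_le_{l1})}|\ge(ct^3|z_l|^3-Ct^4z_l^4)(1-t^2/2).
$$

A sufficiently small constant $t$ yields $\mathbb E(S-\hat S)^2\ge ch^3$.

*(ii)* Now $c\le\dot\mu_j\le C$. Let $P^\pm=\bigotimes_j(1\pm r_je_{j3})P_j$, where $r_j=s_0V(\mu_j)\sigma_j^2/(\dot\mu_jd_j)$. Choose the constant $s_0>0$ so that $|r_je_{j3}|\le1/2$. Under $P^\pm$, the quadratic terms of (11) vanish in the direction $(v,\pm s_0)$. By (12), $I_T(v,\pm s_0)\le I_Q(v)$. Averaging these two inequalities gives

$$
I_T(v,0)+s_0^2\,I_T(0,1)\le I_Q(v).
$$

The claim follows because $I_Q(v)\le Cn$.

*(iii)* Since $\sigma_j^2<\mu_j(1-\mu_j)$, the two-point distributions on $[0,1]$ with the required moments are indexed by the mass $\alpha_j$ of their upper atom, which ranges over a nondegenerate interval. Fix a measurable set $D$. For each $\alpha$ in the resulting box, the constant $\mathbb P_\theta(T\in D)$ equals one of the finitely many polynomials

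$$
\sum_{z\in\mathcal S}\prod_j\alpha_j^{z_j}(1-\alpha_j)^{1-z_j},\qquad \mathcal S\subseteq\{0,1\}^n.
$$

Finitely many zero sets of nonzero polynomials cannot cover a box. Hence one of these polynomials is identically equal to that constant. Evaluating it at $\alpha=0$ gives $\mathbb P_\theta(T\in D)\in\{0,1\}$. By continuity and connectedness, this probability is constant on $\Theta$.

*(iv)* The argument is in the spirit of Bahadur and Savage (1956). Let $K(y)=\mathbb P(T\in D\mid Y=y)$. If $y_j\ne\mu_j$, there is a two-point distribution with the required moments that puts mass $(y_j-\mu_j)^2/\{\sigma_j^2+(y_j-\mu_j)^2\}$ away from $y_j$. If $y_j=\mu_j$, three-point distributions make that mass arbitrarily small. Therefore

$$
|\mathbb P_\theta(T\in D)-K(y)|\le\sum_j(y_j-\mu_j)^2/\sigma_j^2 .
$$

Apply this at both $\theta$ and $\theta'$, with $y$ the mean vector under $\theta'$. We obtain $|\mathbb P_\theta(T\in D)-\mathbb P_{\theta'}(T\in D)|\le C\|X(\beta-\beta')\|^2$. A function with this property is constant on the convex set $\Theta$. ∎

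### A.6 Proof of Theorem 4

Constants may now depend on $p$, $B$, the prior and the eigenvalue bound. Assumption 1 with fixed $B$ implies that the covariates are bounded, so $h\asymp n^{-1}$. A superscript $0$ denotes evaluation at $\theta_0$. Put

$$
N=n\lambda,\qquad b=(X^\top X)^{1/2}(\beta-\beta_0),\qquad r=N^{1/2}(\psi-\psi_0),
$$

$$
U=\sum_ja(\eta_j^0)u_j(Y_j-\mu_j^0),\qquad J=\sum_ja(\eta_j^0)\mu'(\eta_j^0)u_ju_j^\top .
$$

Then $U=O_P(1)$ and $cI\preceq J\preceq CI$. We show that both posteriors of $b$ approach $\mathcal N_p(J^{-1}U,\psi_0J^{-1})$ in total variation.

We use one uniform bound. Suppose $F_1,\dots,F_n$ are independent, centered, smooth random functions on $\Theta$, with $\mathbb E|\partial^\alpha F_j|^2\le C_\alpha\lambda'$ for each multi-index $\alpha$. The Sobolev inequality $\sup|F|^2\le C\sum_{|\alpha|\le p+1}\int_\Theta|\partial^\alpha F|^2$ gives

$$
\sup_\Theta\Big|\partial^\alpha\sum_jF_j\Big|=O_P\{(n\lambda')^{1/2}\}. \tag{15}
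$$

*Step 1: the quasi-posterior.* Its log-likelihood ratio is $M(b)/\hat\psi$, where $M(b)=\sum_j\int_{\mu_j^0}^{\mu_j}(Y_j-t)V(t)^{-1}dt$. The mean of $M(b)$ is at most $-c\|b\|^2$, and equals $-b^\top Jb/2+o(1)$ uniformly on compact sets. Applying (15) to second derivatives, with $\lambda'=1$, shows that its centered part is $b^\top U+O_P(n^{-1/2})\|b\|^2$ uniformly in $b$. We thus have locally uniform approximation by a Gaussian function and a Gaussian envelope. This proves the claim for $p_Q$.

*Step 2: the likelihood of $(A,R)$.* Let $\Lambda(\theta)$ be its likelihood ratio against $\theta_0$. The probabilities (4) are smooth and bounded away from zero. By Pinsker's inequality and Taylor's theorem, $\mathbb E\log\Lambda(\theta)$ lies between $-CN\|\theta-\theta_0\|^2$ and $-cN\|\theta-\theta_0\|^2$. Its gradient is $O(N\|\theta-\theta_0\|)$. By (15), the centered part of $\log\Lambda$ has gradient $O_P(N^{1/2})$ uniformly. It follows that:

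- $\Lambda(\theta)\le O_P(1)e^{-cr^2}$ on $\Theta$;
- $\int\Lambda(\beta_0,\psi)\,dr$ is bounded away from zero in probability;
- $\log\Lambda(\beta,\psi)-\log\Lambda(\beta_0,\psi)=O_P(\lambda^{1/2})$ uniformly for bounded $(b,r)$.

*Step 3: a local limit theorem.* Work on the event $h|A|\le1/2$, whose probability tends to one and on which $\sum_jw_jw_j^\top\succeq cI$. Put $\tilde G(\beta)=\sum_jw_j\mu_j$ and $\Sigma_\theta=\sum_j\sigma_j^2w_jw_j^\top$. Let $f_\theta$ be the density of $Z-\tilde G(\beta)$ given $(A,R)$, under $\theta$. We claim that, uniformly in $\theta$ and $(A,R)$,

$$
f_\theta(z)\le C(1+\|z\|)^{-p-1},\qquad \sup_z|f_\theta(z)-\mathcal N_p(z\mid0,\Sigma_\theta)|\to0. \tag{16}
$$

We have $\hat f_\theta(t)=\hat\phi(t)\prod_j\chi_j(w_j^\top t)$, where $\chi_j$ is the characteristic function of $\tilde Y_j-\mu_j$. Since $s^2/2\le\zeta(s)\le Cs^2$, formula (8) gives, for $|s|\le\kappa$ and large $n$,

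$$
|\chi_j(s)|^2=\{1-m_j\zeta(s)\}^2+\mu_j^2s^2\le1-\sigma_j^2s^2+Cs^4\le e^{-cs^2}.
$$

On the support of $\hat\phi$, the product of the $|\chi_j|$ is therefore at most $Ce^{-c\|t\|^2}$, even with up to $p+1$ factors omitted.

Lemma 1 gives $\mathbb E|\tilde Y_j-\mu_j|^l\le C_l(1+\kappa^{3-l})$ for integers $l\ge2$. Since $h^{1/2}\le C\kappa$,

$$
\sum_j\|w_j\|\,|\chi_j'(w_j^\top t)|\le C\|t\|,\qquad \sum_j\|w_j\|^l\,|\chi_j^{(l)}(w_j^\top t)|\le C_l\quad(l\ge2).
$$

Each derivative of $\hat\phi$ is uniformly bounded. By the product rule, all derivatives of $\hat f_\theta$ of order at most $p+1$ are bounded by $C(1+\|t\|)^{p+1}e^{-c\|t\|^2}$. Fourier inversion gives the first part of (16).

For the second part, note that $\hat\phi(t)\to1$ and $\log\chi_j(s)=-\sigma_j^2s^2/2+O(\kappa s^2)$ for $|s|\le\kappa$. Dominated convergence and Fourier inversion complete the claim.

*Step 4: the exact posterior.* By (14), $\tilde\beta\to\beta_0$ in probability. The responses outside $A$ are independent of $R$ given $A$. The terms of $U$ indexed by $A$ have total second moment $O(\lambda)$, and the randomization in $Z$ has second moment $O(\kappa+h/\kappa^2)=o(1)$. Hence, uniformly for bounded $(b,r)$,

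$$
a_*\{Z-\tilde G(\beta)\}=U-Jb+o_P(1),\qquad a_*^2\,\Sigma_\theta=\psi_0J+o_P(1).
$$

As in (13), $\|\tilde G(\beta)-\tilde G(\beta_0)\|\ge c\|b\|$. By Step 2 and (16), the likelihood $\Lambda(\theta)f_\theta\{Z-\tilde G(\beta)\}$ has the integrable envelope $O_P(1)e^{-cr^2}(1+\|b\|)^{-p-1}$. Uniformly on compact sets, it equals

$$
a_*^p\,\Lambda(\beta_0,\psi)\,\mathcal N_p(U-Jb\mid0,\psi_0J)+o_P(1).
$$

The leading term has an envelope of the same form, and its integral is bounded away from zero in probability. The prior is bounded, continuous and positive. The posterior of $(b,r)$ is therefore within $o_P(1)$ in total variation of the normalized leading term. This term factorizes in $b$ and $r$, and both conclusions follow. ∎

### A.7 Proof of Proposition 2

*(i)* By scaling, take $M=1$. The covariance bound follows as before. For every real $y$, the signed density

$$
N_y=k_\kappa-yk_\kappa'+\tfrac12y^2k_\kappa''+qy^2(\omega_\kappa-k_\kappa)
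$$

is quadratic in $y$ and has Fourier transform (8) on $[-\kappa,\kappa]$. For $|y|>1$, its total variation norm is at most $Cy^2$. Under $F$, the distribution of $\tilde Y_j$ thus has the same Fourier transform on $[-\kappa,\kappa]$ as $\mathbb E_FN_{Y_j}+\Delta_j$, where

$$
\Delta_j=\mathbb E_F\{(\delta_{Y_j}-N_{Y_j})\mathbb 1(|Y_j|>1)\},\qquad \|\Delta_j\|\le C\,\mathbb E_F\{Y_j^2\mathbb 1(|Y_j|>1)\}.
$$

Define $\Delta_j'$ likewise under $F'$, and note that $\mathbb E_FN_{Y_j}=\mathbb E_{F'}N_{Y_j}$. Replace the marginals of $F$ by those of $F'$ one at a time. By admissibility and uniqueness of Fourier transforms, the $j$th replacement changes the distribution of $Z$ by a convolution of two measures. One is a probability measure, and the other is the image of $\Delta_j'-\Delta_j$ under $s\mapsto sw_j$. Summing the norms proves the bound.

*(ii)* This is contained in Lemma 2.

*(iii)* Take a real even Schwartz function $k$ on $\mathbb R^d$ with $\hat k=1$ on $[-1,1]^d$, and define

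$$
C_0\omega(s)=\sup_{\|r\|\le1}\{\|\nabla k(s-r)\|+\|\nabla^3k(s-r)\|\}.
$$

Scale by $k_\kappa(s)=\kappa^dk(\kappa s)$, and likewise for $\omega$. In the definition of $Q_y$, replace $qy^2$ by $q\|y\|^2$, and use the Taylor polynomial $k_\kappa-y^\top\nabla k_\kappa+y^\top\nabla^2k_\kappa\,y/2$. Both remainder bounds in Lemma 1 are unchanged, so $Q_y\ge0$. On $[-\kappa,\kappa]^d$,

$$
\hat Q_y(t)=1+\mathrm it^\top y-\tfrac12(t^\top y)^2-q\|y\|^2\{1-\hat\omega(t/\kappa)\}.
$$

This is quadratic in $y$, and shows that $Q_y$ has mass one, mean $y$ and covariance at most $C\kappa I$. Apply Lemma 2 to the $nd$ columns of the weights and conclude as in A.1. ∎
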